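\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{\Theta}}
\newcommand{\weakly}{\rightharpoonup}

\begin{document}

\title[A short proof of $\Gamma$-convergence for discrete Kirchhoff rods]
{A short proof of $\pmb\Gamma$-convergence for a discrete Kirchhoff rod energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J45, 49M25, 74K10}
\keywords{Kirchhoff rods, discrete rods, $\Gamma$-convergence, recovery sequence}

\begin{abstract}
Dondl, Hounkpe and Jesenko showed that a spline-based bending and torsion
energy for polygonal rods $\Gamma$-converges to the Kirchhoff energy. We give
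a short, self-contained proof of their theorem. The recovery polygon is built
from samples of the unit tangent. The derivative of its spline is then exactly
the piecewise affine interpolant of the tangent, and one application of the
Cauchy--Schwarz inequality bounds bending and torsion together. This works
directly for every rod of finite energy, so that no density theorem, inscribed
polygon or Taylor expansion is needed. In a separate section we show that
clamped ends can be attained by a linear correction of the edge lengths and
angles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Kirchhoff rod} is a thin inextensible elastic body whose energy comes
from the bending of its centerline and the twisting of its cross sections.
Mora and M\"uller \cite{MM} obtained this model from three-dimensional
nonlinear elasticity. For an isotropic material and a circular cross section,
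the energy depends only on the curvature of the centerline and on the rate at
which the material frame turns relative to a torsion-free frame \cite{Bishop}.

Such rods can be computed with conforming finite elements, as in the work of
Bartels \cite{Bartels} and of Bartels and Reiter \cite{BR}, or with polygons
carrying one angle per edge, as proposed by Bergou \emph{et al.}~\cite{Bergou}.
For polygons without twist, $\Gamma$-convergence was studied in
\cite{ADGB,ADS,BNR,EGW}, and Hausdorff convergence of almost minimizers in
\cite{SSW}. Dondl, Hounkpe and Jesenko \cite{DHJ} included twist. They assign a
spline to each discrete rod and prove that the energy of this spline, with two
penalty terms added, $\Gamma$-converges to the Kirchhoff energy.

Their proof is the only one known to us, and most of it concerns the recovery
sequence \cite[Sections 4 and 5]{DHJ}. The rod is first made smooth by a
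density theorem of Hornung \cite{Hornung}. A comparison of arcs and chords then
produces an inscribed equilateral polygon with a prescribed number of edges.
Finally, Taylor expansions compare its bending and torsion energies with finite
difference sums, and its loss of length is weighed against the penalty.

All of these steps can be omitted if the vertices are not required to lie on
the curve. We join $N$ edges of length $L/N$ whose directions are values of the
unit tangent. This polygon is equilateral and has the correct length by
construction. The main observation, Lemma~\ref{lem:spline}, is that its spline
is a primitive of the piecewise affine interpolant of the tangent. Affine
interpolation does not increase the Dirichlet integral, and the upper bound
follows. Beyond the Cauchy--Schwarz inequality, the whole proof uses only
textbook properties of Sobolev spaces on an interval.

The ingredients have precedents. Bounding a discrete convex energy by nodal
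interpolation is a standard device \cite[Chapter 4]{Braides}. It is also
customary to describe a chain of rigid links by the directions of the links,
and we claim no novelty for sampling these directions. The closest results for
such chains are those of Alibert, Della Corte and Seppecher \cite{ADS}, with one
free end, and of Espa\~nol, Golovaty and Wilber \cite{EGW}. The latter authors
interpolate the tangent angle of a closed planar chain on the same grid as we
do, but obtain their recovery sequence by smoothing and inscribing. Integrating
an interpolant of the derivative is used for inextensible finite elements in
\cite{BDS}. Our lower bound is the argument of \cite[Section 3]{DHJ} in
condensed form. What we add is that sampling the tangent fits the spline of
\cite{DHJ} exactly, leaving no error in the elastic energy to be estimated.

Section~\ref{sec:model} describes the model and states the result,
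Theorem~\ref{thm:main}. Its complete proof is contained in
Sections~\ref{sec:lower} and~\ref{sec:recovery}. Section~\ref{sec:clamped},
which is not needed for that proof, recovers two complements discussed in
\cite{DHJ}: the nearest-neighbor form of the energy and clamped boundary
conditions.

\section{Modeling continuous and discrete rods}\label{sec:model}

Fix $L>0$ and write $\|\cdot\|$ for the $L^2$-norm on $(0,L)$. Sobolev
functions are identified with their continuous representatives. For
$f\in W^{1,2}((0,L);\R^d)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|f(b)-f(a)|^2\le (b-a)\int_a^b|f'|^2\,dt,\qquad 0\le a\le b\le L.
\end{equation}

\subsection{Energy of a continuous rod}
A rod is described by its centerline $u$ and by the angle $\theta$ between its
material frame and a torsion-free frame. With normalized material constants,
its energy is the functional on $H:=L^2((0,L);\R^3)\times L^2((0,L))$ given by
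\[
\F(u,\theta):=
\begin{cases}
\|u''\|^2+\|\theta'\|^2
 &\text{if $u\in W^{2,2}$, $\theta\in W^{1,2}$ and $|u'|\equiv1$,}\\
\infty&\text{otherwise.}
\end{cases}
\]

\subsection{Discrete rods and their splines}
A discrete rod with $N\ge2$ edges is a pair $(X,\Phi)$, where
$X=(x_0,\dots,x_N)\in(\R^3)^{N+1}$ has distinct consecutive points and
$\Phi=(\varphi_1,\dots,\varphi_N)\in\R^N$. We set
\[
r_i:=|x_i-x_{i-1}|,\qquad e_i:=\frac{x_i-x_{i-1}}{r_i},\qquad
\lambda(X):=\frac1L\sum_{i=1}^N r_i,\qquad \rho(X):=\max_i r_i .
\]
Divide $[0,L]$ into consecutive intervals of lengths $r_i/\lambda(X)$. Their
midpoints are the \emph{knots}
\[
t_i:=\frac{r_1+\dots+r_{i-1}+\frac12r_i}{\lambda(X)},\qquad i=1,\dots,N.
\]
The spline $y^X\colon[0,L]\to\R^3$ is the $C^1$-function that is affine on
$[0,t_1]$ and $[t_N,L]$, is a polynomial of degree at most three on each
$[t_i,t_{i+1}]$, and satisfies
\begin{equation}\label{eq:hermite}
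y^X(t_i)=\tfrac12(x_{i-1}+x_i),\qquad (y^X)'(t_i)=\lambda(X)\,e_i,
\qquad i=1,\dots,N.
\end{equation}
It exists and is unique by cubic Hermite interpolation. It lies in $W^{2,2}$
and joins $x_0$ to $x_N$. The angle function $z^{X,\Phi}$ is the continuous
function with $z^{X,\Phi}(t_i)=\varphi_i$ that is affine on each
$[t_i,t_{i+1}]$ and constant on $[0,t_1]$ and $[t_N,L]$. These are the functions
of \cite[Section 2.5]{DHJ}, written directly on $[0,L]$.

\subsection{The discrete energy and the main result}
For exponents $\alpha$ and $\beta$, the energy of a discrete rod is
\[
\F_N^{\rm disc}(X,\Phi):=\|(y^X)''\|^2+\|(z^{X,\Phi})'\|^2
+N^\alpha|\lambda(X)-1|+N^\beta\rho(X).
\]
We transfer it to $H$ by
\begin{equation}\label{eq:FN}
\F_N(y,z):=\inf\big\{\F_N^{\rm disc}(X,\Phi):\ y^X=y,\ z^{X,\Phi}=z\big\},
\qquad\inf\emptyset:=\infty.
\end{equation}
The following is \cite[Theorem 2.5]{DHJ}, where it is stated for
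$\alpha\in(0,2)$.

\begin{theorem}[$\Gamma$-convergence]\label{thm:main}
Let $\alpha>0$ and $\beta\in(0,1)$. Then $\F_N$ $\Gamma$-converges to $\F$ in
the norm topology of $H$. That is, for every $(u,\theta)\in H$:
\begin{itemize}
\item[(i)] every sequence $(y_N,z_N)\to(u,\theta)$ satisfies
$\liminf_{N}\F_N(y_N,z_N)\ge\F(u,\theta)$;
\item[(ii)] some sequence $(y_N,z_N)\to(u,\theta)$ satisfies
$\limsup_{N}\F_N(y_N,z_N)\le\F(u,\theta)$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{DHJ} the definition reads
$\F_N(y^X,z^{X,\Phi}):=\F_N^{\rm disc}(X,\Phi)$. The infimum in \eqref{eq:FN}
only removes a small ambiguity: different subdivisions of a straight segment
have the same spline but may have different values of $\rho$. The proofs below
work with the discrete rods themselves, so (i) and (ii) also hold for sequences
of discrete rods and their energies $\F_N^{\rm disc}$.
\end{remark}

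\section{Lower bound and compactness}\label{sec:lower}

We prove (i). We may assume that the lower limit is finite and, after passing
to a subsequence, that it is a limit and that $\F_N(y_N,z_N)<M$ for some
constant $M$. Then $(y_N,z_N)$ comes from a discrete rod $(X_N,\Phi_N)$ of energy
less than $M$. The penalty terms force
\[
\lambda_N:=\lambda(X_N)\to1\qquad\text{and}\qquad\rho_N:=\rho(X_N)\to0 .
\]
The norms $\|y_N\|$, $\|y_N''\|$, $\|z_N\|$ and $\|z_N'\|$ are bounded. By the
standard inequality $\|y'\|\le C(\|y\|+\|y''\|)$, the sequence is bounded in
$W^{2,2}\times W^{1,2}$. It therefore converges weakly in this space to its
$L^2$-limit $(u,\theta)$. As $W^{1,2}$ embeds compactly into $C^0$, we have
$y_N'\to u'$ and $z_N\to\theta$ uniformly.

Every $t\in[0,L]$ is within distance $\rho_N/\lambda_N$ of a knot, and
$|y_N'|=\lambda_N$ at the knots. Hence \eqref{eq:CS} gives
\[
\big|\,|y_N'(t)|-\lambda_N\big|^2\le M\rho_N/\lambda_N\to0,
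\]
so that $|u'|\equiv1$. By weak lower semicontinuity of the norm,
\[
\F(u,\theta)=\|u''\|^2+\|\theta'\|^2
\le\liminf_{N\to\infty}\big(\|y_N''\|^2+\|z_N'\|^2\big)
\le\liminf_{N\to\infty}\F_N(y_N,z_N).
\]

\section{Recovery sequence}\label{sec:recovery}

We prove (ii). If $\F(u,\theta)=\infty$, the constant sequence will do.
Otherwise put
\[
w:=(u',\theta)\in W^{1,2}((0,L);\R^4),\qquad\text{so that}\qquad
\F(u,\theta)=\|w'\|^2 .
\]

\subsection{Construction of the sequence}
Let $h:=L/N$ and $t_i:=(i-\frac12)h$, and define $(X_N,\Phi_N)$ by
\begin{equation}\label{eq:rod}
x_0:=u(0),\qquad x_i:=x_{i-1}+h\,u'(t_i),\qquad\varphi_i:=\theta(t_i),
\qquad i=1,\dots,N.
\end{equation}
Since $|u'|\equiv1$, every edge has length $h$. Thus $\lambda(X_N)=1$,
$\rho(X_N)=h$, $e_i=u'(t_i)$, and the $t_i$ are indeed the knots of $X_N$. Write
$y_N:=y^{X_N}$ and $z_N:=z^{X_N,\Phi_N}$.

\begin{lemma}\label{lem:spline}
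Let $w_N$ be the continuous function that agrees with $w$ at $t_1,\dots,t_N$,
is affine on each $[t_i,t_{i+1}]$, and is constant on $[0,t_1]$ and $[t_N,L]$.
Then $(y_N',z_N)=w_N$.
\end{lemma}

\begin{proof}
The last component of $w_N$ is $z_N$ by definition. Let $v$ consist of the
first three components and put $y(t):=x_0+\int_0^tv\,ds$. Then $y$ is $C^1$,
affine on the two end intervals and of degree at most two between consecutive
knots, and $y'(t_i)=e_i$. Moreover,
\[
y(t_1)=x_0+\tfrac h2e_1=\tfrac12(x_0+x_1),\qquad
y(t_{i+1})-y(t_i)=\tfrac h2(e_i+e_{i+1})=\tfrac12(x_{i+1}-x_{i-1}).
\]
By induction $y$ satisfies \eqref{eq:hermite}, and uniqueness gives $y=y_N$.
\end{proof}

\subsection{Convergence of the rods}
Each value $w_N(t)$ is a convex combination of values $w(t_i)$ with
$|t-t_i|\le h$. By \eqref{eq:CS},
\[
|w_N(t)-w(t)|\le\sqrt h\,\|w'\|\qquad\text{for all }t\in[0,L].
\]
Thus $y_N'\to u'$ and $z_N\to\theta$ uniformly. Since $y_N(0)=u(0)$, also
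$y_N\to u$ uniformly. In particular, $(y_N,z_N)\to(u,\theta)$ in $H$.

\subsection{Energy estimate and conclusion}
By Lemma~\ref{lem:spline} and \eqref{eq:CS},
\[
\|y_N''\|^2+\|z_N'\|^2
=\sum_{i=1}^{N-1}\frac{|w(t_{i+1})-w(t_i)|^2}{h}
\le\sum_{i=1}^{N-1}\int_{t_i}^{t_{i+1}}|w'|^2\,dt\le\F(u,\theta).
\]
The first penalty term vanishes and the second equals $N^\beta h$. Therefore
\[
\F_N(y_N,z_N)\le\F_N^{\rm disc}(X_N,\Phi_N)\le\F(u,\theta)+LN^{\beta-1}
\qquad\text{for every }N\ge2.
\]
As $\beta<1$, this proves (ii) and completes the proof of
Theorem~\ref{thm:main}.\qed

\begin{remark}
We used only that the penalty is nonnegative, that its boundedness forces
$\lambda\to1$ and $\rho\to0$, and that it tends to zero on polygons whose edges
all have length $L/N$. The proof therefore also covers the hard constraints
$|\lambda-1|<N^{-\alpha}$, $\rho\le N^{-\beta}$ of \cite[Remark 2.2]{DHJ}, and
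even the exact constraint $r_1=\dots=r_N=L/N$.
\end{remark}

\section{Local form of the energy and clamped ends}\label{sec:clamped}

Theorem~\ref{thm:main} involves no boundary conditions, and the rod
\eqref{eq:rod} need not end at $u(L)$. In
\cite[Remarks 2.6, 5.2 and 5.3]{DHJ}, clamped ends are treated with further
results from \cite{Hornung}. We show here that they can be handled without
smoothing as well.

\subsection{The energy in terms of nearest neighbors}
For an arbitrary discrete rod, write $\lambda=\lambda(X)$ and set
\[
T_i:=\frac{r_i+r_{i+1}}2,\qquad
\delta_i:=\frac{r_{i+1}-r_i}{r_{i+1}+r_i},\qquad
p_i(\sigma):=\sigma+3\delta_i\sigma(1-\sigma).
\]
Then $t_{i+1}-t_i=T_i/\lambda$ and
\begin{equation}\label{eq:tangent}
(y^X)'(t_i+\sigma T_i/\lambda)=\lambda\big(e_i+p_i(\sigma)(e_{i+1}-e_i)\big),
\qquad0\le\sigma\le1.
\end{equation}
Indeed, the right-hand side has degree at most two and the end values required
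by \eqref{eq:hermite}. Since $\int_0^1p_i\,d\sigma=\frac12(1+\delta_i)$, its
integral over $[t_i,t_{i+1}]$ is
$\frac12(r_ie_i+r_{i+1}e_{i+1})=\frac12(x_{i+1}-x_{i-1})$, again as required.
From $\int_0^1(p_i')^2\,d\sigma=1+3\delta_i^2$ we obtain
\begin{equation}\label{eq:local}
\|(y^X)''\|^2=\lambda^3\sum_{i=1}^{N-1}(1+3\delta_i^2)\frac{|e_{i+1}-e_i|^2}{T_i},
\qquad
\|(z^{X,\Phi})'\|^2=\lambda\sum_{i=1}^{N-1}\frac{|\varphi_{i+1}-\varphi_i|^2}{T_i}.
\end{equation}
The two sums are the local energies of \cite[Proposition 2.8]{DHJ}. Omitting
the factors $\lambda^3$ and $\lambda$ does not change the $\Gamma$-limit,
because $\lambda\to1$ whenever the penalty stays bounded.

\subsection{Bishop frames and boundary conditions}
Let $y\in W^{2,2}((0,L);\R^3)$ be such that $y'$ has no zero in $[0,L]$. Define
a skew-symmetric matrix field $A_y\in L^2$ by
\[
A_y\xi:=\frac{y'\times y''}{|y'|^2}\times\xi,\qquad\xi\in\R^3 .
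\]
A \emph{Bishop frame} of $y$ is a solution $\bB\in W^{1,2}((0,L);\SO(3))$ of
$\bB'=A_y\bB$ with first column $y'/|y'|$. The unit tangent itself solves
$b'=A_yb$. Hence every rotation with first column $y'(0)/|y'(0)|$ is the initial
value of exactly one Bishop frame. The next lemma is a version of
\cite[Lemma 2.1]{DHJ}.

\begin{lemma}\label{lem:frames}
Let $y_N\weakly u$ in $W^{2,2}$ with $|u'|\equiv1$. If $\bB_N$ and $\bB$ are
Bishop frames of $y_N$ and $u$ with $\bB_N(0)\to\bB(0)$, then $\bB_N\to\bB$
uniformly.
\end{lemma}

\begin{proof}
Since $y_N'\to u'$ uniformly, $A_{y_N}\weakly A_u$ in $L^2$. Thus $(\bB_N)$ is
bounded in $W^{1,2}$ and precompact in $C^0$. Passing to the limit in
$\bB_N(t)=\bB_N(0)+\int_0^tA_{y_N}\bB_N\,ds$ shows that every cluster point
solves the same linear initial value problem as $\bB$, and so equals $\bB$.
\end{proof}

Let $\bT(\varphi)$ be the rotation by $\varphi$ about the first coordinate
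axis. Fix $q_0,q_L\in\R^3$ and $\bR_0,\bR_L\in\SO(3)$. We call
$(y,z)\in W^{2,2}\times W^{1,2}$ \emph{clamped} if $y'$ has no zero and, for some
Bishop frame $\bB$ of $y$,
\begin{equation}\label{eq:clamped}
y(t)=q_t\quad\text{and}\quad\bB(t)\,\bT(z(t))=\bR_t\qquad\text{for }t\in\{0,L\}.
\end{equation}

\begin{theorem}[Clamped ends]\label{thm:clamped}
Theorem~\ref{thm:main} remains true if $\F_N$ and $\F$ are set to $\infty$ on
all pairs that are not clamped.
\end{theorem}

We reach the endpoint by changing the edge lengths while keeping the edge
directions. This is a discrete form of the classical device of prescribing the
integral of a curve by reweighting its values, familiar from the theory of
closed curves and from convex integration; see \cite{Fenchel,GR}. In
\cite{SSW}, boundary conditions are instead restored by a Newton--Kantorovich
argument.

\begin{proof}
For the lower bound, we must check that the limit in Section~\ref{sec:lower} is
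clamped if the $(y_N,z_N)$ are. The positions pass to the limit. The initial
values $\bB_N(0)=\bR_0\bT(-z_N(0))$ converge to a rotation with first column
$u'(0)$, so the conditions on the frames pass to the limit by
Lemma~\ref{lem:frames}.

For the upper bound, let $(u,\theta)$ have finite energy and satisfy
\eqref{eq:clamped} with the Bishop frame $\bB$. Let $w=(u',\theta)$ and $h=L/N$
as before. We now include the endpoints among the samples and put
\[
s_i:=\frac{(i-1)L}{N-1}\in[(i-1)h,ih],\qquad e_i:=u'(s_i),\qquad
\varphi_i:=\theta(s_i),\qquad i=1,\dots,N.
\]

\emph{Step 1: the edge lengths.}
Let $m:=\frac1L\int_0^Lu'\,ds$ and $m_N:=\frac1N\sum_ie_i$. Let $V\subset\R^3$
be the span of the vectors $u'(s)-m$, $s\in[0,L]$. It contains $m-m_N$ and all
$e_i-m_N$. The matrices
\[
K:=\frac1L\int_0^L(u'-m)\otimes(u'-m)\,ds,\qquad
K_N:=\frac1N\sum_{i=1}^N(e_i-m_N)\otimes(e_i-m_N)
\]
map $V$ into itself, and $K$ is positive definite on $V$ by the definition of
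$V$ and the continuity of $u'$. Convergence of Riemann sums gives $m_N\to m$ and
$K_N\to K$. Hence, for large $N$, there is $a_N\in V$ with $K_Na_N=m-m_N$, and
$a_N\to0$. (If $V=\{0\}$, then $a_N=0$.) Define
\[
r_i:=h\big(1+a_N\cdot(e_i-m_N)\big).
\]
Then $r_i/h\to1$ uniformly in $i$, so that $r_i>0$ for large $N$, and
\[
\sum_{i=1}^Nr_i=L,\qquad
\sum_{i=1}^Nr_ie_i=L(m_N+K_Na_N)=Lm=u(L)-u(0).
\]
The polygon $x_0:=u(0)$, $x_i:=x_{i-1}+r_ie_i$ therefore has $\lambda=1$, ends
at $u(L)$, and has a penalty of order $N^{\beta-1}$. Let $y_N$ and $z_N$ be its
spline and angle function. At $0$ and at $L$ we have
$(y_N,y_N',z_N)=(u,u',\theta)$.

\emph{Step 2: convergence and energy.}
Since $r_i/h\to1$, we have, uniformly in $i$,
\[
t_i-s_i\to0,\qquad\delta_i\to0,\qquad T_i/(s_{i+1}-s_i)\to1 .
\]
Once $|\delta_i|\le\frac13$, the polynomial $p_i$ maps $[0,1]$ into itself. By
\eqref{eq:tangent}, $y_N'(t)$ and $z_N(t)$ are then convex combinations of values
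of $u'$ and $\theta$ at points whose distance from $t$ tends to zero uniformly.
Thus $(y_N',z_N)\to w$ and $y_N\to u$ uniformly. By \eqref{eq:local} and
\eqref{eq:CS},
\[
\|y_N''\|^2+\|z_N'\|^2
\le(1+o(1))\sum_{i=1}^{N-1}\frac{|w(s_{i+1})-w(s_i)|^2}{s_{i+1}-s_i}
\le(1+o(1))\,\F(u,\theta).
\]
In particular $y_N\weakly u$ in $W^{2,2}$, and $y_N'$ has no zero for large $N$.

\emph{Step 3: the frame at $L$.}
Let $\bB_N$ be the Bishop frame of $y_N$ with $\bB_N(0)=\bB(0)$. By
Lemma~\ref{lem:frames}, $\bB_N(L)\to\bB(L)$. Both matrices have first column
$u'(L)$, so $\bB(L)=\bB_N(L)\bT(\varepsilon_N)$ with $\varepsilon_N\to0$.
Replace $\varphi_i$ by
\[
\varphi_i+\varepsilon_N\,\frac{t_i-t_1}{t_N-t_1}.
\]
This leaves $z_N(0)$ unchanged and adds $\varepsilon_N$ to $z_N(L)$, so the new
pair is clamped. Since $t_N-t_1\to L$, the change in $z_N$ tends to zero in
$W^{1,2}$. The new pairs thus form a recovery sequence.
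\end{proof}

\begin{thebibliography}{99}

\bibitem{ADGB}
J.-J. Alibert, A. Della Corte, I. Giorgio and A. Battista,
\emph{Extensional Elastica in large deformation as $\Gamma$-limit of a discrete
1D mechanical system}, Z. Angew. Math. Phys. \textbf{68} (2017), no.~2.

\bibitem{ADS}
J.-J. Alibert, A. Della Corte and P. Seppecher,
\emph{Convergence of Hencky-type discrete beam model to Euler inextensible
elastica in large deformation: rigorous proof}, in: Mathematical Modelling in
Solid Mechanics, Springer, Singapore, 2017, 1--12.

\bibitem{Bartels}
S. Bartels, \emph{A simple scheme for the approximation of the elastic flow of
inextensible curves}, IMA J. Numer. Anal. \textbf{33} (2013), 1115--1125.

\bibitem{BDS}
S. Bartels, K. Deckelnick and D. Schneider,
\emph{Quasi-optimal error estimate for the approximation of the elastic flow of
inextensible curves}, arXiv:2504.03404.

\bibitem{BR}
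S. Bartels and Ph. Reiter, \emph{Numerical solution of a bending-torsion model
for elastic rods}, Numer. Math. \textbf{146} (2020), 661--697.

\bibitem{Bergou}
M. Bergou, M. Wardetzky, S. Robinson, B. Audoly and E. Grinspun,
\emph{Discrete elastic rods}, ACM SIGGRAPH 2008 Papers, ACM, 2008, 1--12.

\bibitem{Bishop}
R. L. Bishop, \emph{There is more than one way to frame a curve},
Amer. Math. Monthly \textbf{82} (1975), 246--251.

\bibitem{Braides}
A. Braides, \emph{$\Gamma$-convergence for Beginners}, Oxford University Press,
2002.

\bibitem{BNR}
A. M. Bruckstein, A. N. Netravali and T. J. Richardson,
\emph{Epi-convergence of discrete elastica}, Appl. Anal. \textbf{79} (2001),
137--171.

\bibitem{DHJ}
P. Dondl, C. A. Hounkpe and M. Jesenko,
\emph{$\Gamma$-convergence of a discrete Kirchhoff rod energy},
ESAIM Control Optim. Calc. Var. \textbf{30} (2024), Paper No.~53.
Numbering and descriptions refer to the version arXiv:2306.10936.

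\bibitem{EGW}
M. I. Espa\~nol, D. Golovaty and J. P. Wilber,
\emph{Euler elastica as a $\Gamma$-limit of discrete bending energies of
one-dimensional chains of atoms}, Math. Mech. Solids \textbf{23} (2018);
arXiv:1604.07879.

\bibitem{Fenchel}
W. Fenchel, \emph{On the differential geometry of closed space curves},
Bull. Amer. Math. Soc. \textbf{57} (1951), 44--54.

\bibitem{GR}
M. Ghomi and M. Raffaelli, \emph{$h$-Principles for smooth curves and knots with
prescribed curvature}, arXiv:2510.05275.

\bibitem{Hornung}
P. Hornung, \emph{Deformation of framed curves with boundary conditions},
Calc. Var. Partial Differential Equations \textbf{60} (2021).

\bibitem{MM}
M. G. Mora and S. M\"uller, \emph{Derivation of the nonlinear bending-torsion
theory for inextensible rods by $\Gamma$-convergence},
Calc. Var. Partial Differential Equations \textbf{18} (2003), 287--305.

\bibitem{SSW}
S. Scholtes, H. Schumacher and M. Wardetzky,
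\emph{Variational convergence of discrete elasticae},
IMA J. Numer. Anal. \textbf{42} (2022); arXiv:1901.02228.

\end{thebibliography}

\end{document}
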